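\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\ENI}{\mathcal{E}^{\mathrm{NI}}_{n,\alpha}(f_0,\gamma)}
\newcommand{\EI}{\mathcal{E}_{n,\alpha}(f_0,\gamma)}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the separation rates for testing H\"older densities under local differential privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dubois, Berrett and Butucea bounded the minimax radius, from above and from below, for testing the fit of a H\"older density in $L_1$ distance under local differential privacy, for both non-interactive and sequentially interactive mechanisms. We give a short, self-contained proof of their four bounds. In the non-interactive lower bound, the spectral construction of the prior is replaced by a Metropolis chain. One partition of the sample space serves all four bounds, and one statistic gives both upper bounds. The argument also removes the logarithmic loss in the non-interactive case, and yields bounds that match up to constants for every null density.
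\end{abstract}

\section{Introduction}

Under local differential privacy, each of $n$ individuals randomizes their own observation before releasing it. The mechanism is non-interactive if they do so independently, and sequentially interactive if each may consult the earlier releases. From the released data, we wish to decide whether the observations have a given density $f_0$, or a $\beta$-H\"older density at $L_1$ distance at least $\rho$ from $f_0$.

The main result of Dubois, Berrett and Butucea \cite{DBB} locates the smallest $\rho$ for which this is possible at privacy level $\alpha$. It consists of an upper and a lower bound for each class of mechanisms, with leading terms
$$
|B|^{\frac{3\beta+3}{4\beta+3}}(n\alpha^2)^{-\frac{2\beta}{4\beta+3}}\quad\text{(non-interactive)},\qquad
|B|^{\frac{\beta+1}{2\beta+1}}(n\alpha^2)^{-\frac{\beta}{2\beta+1}}\quad\text{(interactive)},
$$
where $B$ is a compact set that carries most of the mass of $f_0$. Their non-interactive lower bound loses a logarithmic factor.

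\subsection*{Contributions}

We reprove the four bounds using only textbook facts. There are three simplifications.

First, the non-interactive lower bound needs a prior on perturbations that are bounded in every coordinate and nearly invisible to the given mechanism. In \cite{DBB} one diagonalizes an operator, rescales its eigenfunctions, and restores boundedness by a concentration inequality and a union bound. We take the coefficients to be the steps of a Metropolis chain with Gaussian target. They lie in $\{-1,0,1\}$ by construction, and what the mechanism sees of them telescopes into a difference of two Gaussian vectors. No eigenvalues or tail bounds appear, and no logarithm is lost.

Second, we cut the whole sample space into cells of equal mass for a truncation of $f_0$. This makes kernels and the separate tail test unnecessary.

Third, both upper bounds come from one statistic, the inner product of two sample means. Interaction serves only to share random signs. This avoids the clipped two-stage statistic of \cite{DBB} and the long analysis of its covariances.

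Our tests therefore differ from those of \cite{DBB}: we prove their inequalities for the minimax radii, and make no claim about their particular statistics. As a by-product, we determine both radii up to constants for every $f_0$.

\subsection*{Related work}

The prior of \cite{DBB} comes from Lam-Weil, Laurent and Loubes \cite{LLL} and from Butucea, Rohde and Steinberger \cite{BRS}. For discrete distributions, priors adapted to the spectrum of the mechanism are used by Acharya, Canonne and Tyagi \cite{ACT} and by Berrett and Butucea \cite{BB}. Two-sample versions of these problems are treated in \cite{MKK,KBY}. Khan and Randrianarisoa \cite{KR} recently adapted the prior of \cite{LLL} to a composite null in Besov balls $B^r_{2,\infty}$, with $L_2$ separation and no logarithmic loss. Smoothness is there a constraint on the Euclidean norm of the coefficients, whereas a H\"older condition constrains each of them. Like these lower bounds, ours follows Ingster's second moment method \cite{IS}.

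The idea of choosing signs along a walk with steps $0,\pm1$ that preserves the Gaussian law is due to Liu, Sah and Sawhney \cite{LSS}, in discrepancy theory. Lemma~\ref{lem:walk} is a quantitatively weaker form of their result, in which the Metropolis rule \cite{Met} replaces transition probabilities given by theta series. We have not seen it used for private testing.

Testing through shared random signs is the public-coin method of Acharya, Canonne, Freitag and Tyagi \cite{ACFT}. Our interactive lower bound is a streamlined form of the averaging argument in \cite{DBB}, which is in the spirit of \cite{DJW}. Without privacy, partitions adapted to $f_0$ are used by Balakrishnan and Wasserman \cite{BW}, and Chhor and Carpentier \cite{CC} obtain matching bounds for every null density.

\subsection*{Organization of the paper}

Section~\ref{sec:problem} sets up the problem and the partition. Sections~\ref{sec:NI} and~\ref{sec:I} treat non-interactive and interactive mechanisms, and Section~\ref{sec:ex} evaluates the rates in examples. The main step of the non-interactive lower bound is proved in the text. The remaining proofs are in the appendices.

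\section{Problem statement}\label{sec:problem}

Let $\Xc\subset\R$ be an interval, bounded or not (see Remark~\ref{rem:domain} for other domains). Fix $0<\beta\le1$ and $0\le L_0<L$. Let $H(\beta,L)$ be the set of densities on $\Xc$ with $|f(x)-f(y)|\le L|x-y|^\beta$ for all $x,y$. Given $f_0\in H(\beta,L_0)$ and i.i.d.\ variables $X_1,\dots,X_n$ with density $f$, the hypotheses are
$$
H_0: f=f_0,\qquad H_1(\rho): f\in H(\beta,L),\ \|f-f_0\|_1\ge\rho .
$$
Individual $i$ releases $Z_i\sim Q_i(\cdot\mid X_i,Z_1,\dots,Z_{i-1})$. The mechanism $Q=(Q_i)$ belongs to $\Qc_\alpha$ if
\begin{equation}\label{eq:ldp}
Q_i(D\mid x,y)\le e^\alpha Q_i(D\mid x',y)
\end{equation}
for all $i$, all measurable $D$, all $x,x'\in\Xc$ and all histories $y$. It belongs to $\Qc_\alpha^{\mathrm{NI}}$ if, in addition, no $Q_i$ depends on the history. Write $P_f$ for the law of $(Z_1,\dots,Z_n)$. For $\gamma\in(0,1)$, the minimax radius is
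$$
\EI=\inf\Big\{\rho>0:\ \inf_{Q\in\Qc_\alpha}\inf_{\phi}\sup_{f\in H_1(\rho)}\big[P_{f_0}(\phi=1)+P_f(\phi=0)\big]\le\gamma\Big\},
$$
where $\phi$ ranges over tests based on $Z_1,\dots,Z_n$, and an empty supremum is $0$. Restricting $Q$ to $\Qc_\alpha^{\mathrm{NI}}$ defines $\ENI$. Both radii are at most $2$.

\medskip\noindent\textbf{Notation.}
Throughout, $B\subset\Xc$ is a compact set of Lebesgue measure $|B|>0$; for $|B|=0$ the bounds below are trivial. As in \cite{DBB}, we put $\overline B=\Xc\setminus B$, $C_0(B)=\min_Bf_0$ and $z_\alpha=e^{2\alpha}-e^{-2\alpha}$. Note that $z_\alpha\ge e^\alpha-1$, and that $z_\alpha\le8\alpha$ for $\alpha\le1$. The Euclidean norm is $\|\cdot\|$.

\medskip\noindent\textbf{Discretization.}
The function $h\mapsto h^{-1}\int\min\{f_0/(Lh^\beta),1\}$ is continuous and strictly decreasing from $\infty$ to $0$. For each integer $N\ge1$ it thus takes the value $N$ at a unique $h_N$, and we set
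\begin{equation}\label{eq:rho}
\rho_N=\int\min\{f_0,Lh_N^\beta\}=NLh_N^{\beta+1}.
\end{equation}
The next lemma shows that $\rho_N$ is both the error made by using $N$ cells and the $L_1$ distance that can be hidden inside them.

\begin{lemma}\label{lem:cells}
Let $N\ge1$ and $c_0=(1-L_0/L)/(4\pi)$. There is a partition of $\Xc$ into intervals $I_1,\dots,I_N$ with the following properties.
\begin{enumerate}
\item[(i)] For $f\in H(\beta,L)$, the vector $d$ with entries $d_j=\int_{I_j}(f-f_0)$ satisfies $\|f-f_0\|_1\le4\rho_N+\sqrt N\|d\|$.
\item[(ii)] For $0<\eps\le c_0\rho_N/N$ there are functions $\psi_j$, vanishing outside $I_j$, with $\int\psi_j=0$ and $\|\psi_j\|_1=\eps$, such that for all $\theta\in\{-1,0,1\}^N$
$$
f_\theta:=f_0+\sum_j\theta_j\psi_j\in H(\beta,L)\qquad\text{and}\qquad f_\theta\ge f_0/2 .
$$
\end{enumerate}
\end{lemma}

Each theorem below has two inequalities. The first is in terms of $\rho_N$. The second is the bound of \cite{DBB}, and it follows from the first by the next lemma, applied with $m=n\alpha^2$ for upper bounds and $m=nz_\alpha^2$ for lower bounds.

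\begin{lemma}\label{lem:B}
Let $\kappa\in\{3/4,1/2\}$, $m>0$ and $r=|B|^{\frac{\kappa(\beta+1)}{\beta+\kappa}}m^{-\frac{\beta}{2(\beta+\kappa)}}$. There is an integer $N\ge1$ such that
$$
\rho_N+\frac{N^\kappa}{\sqrt m}\le(4L+1)r+2\int_{\overline B}f_0+\frac1{\sqrt m},\qquad
\min\Big\{\rho_N,\frac{N^\kappa}{\sqrt m}\Big\}\ge c\min\{|B|C_0(B),r\}.
$$
Here $c=\min\{1,L\}/2$, except that $c$ is multiplied by $|\Xc|^2$ when both $m|B|^{2\beta+2}<1$ and $|\Xc|<1$.
\end{lemma}

\begin{remark}\label{rem:corner}
In that exceptional case, the constants in our lower bounds in terms of $B$ also depend on $|\Xc|$. This cannot be avoided. If $\Xc=B=[0,\ell]$ and $f_0=1/\ell$, both radii are at most $L\ell^{\beta+1}$, while $\min\{|B|C_0(B),r\}=1$ for small $m$. The proofs in \cite{DBB} leave this case out: they tile $B$ with intervals, whose number is of order $(m|B|^{2\beta+2})^{1/(2\beta+2\kappa)}$.
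\end{remark}

Both lemmas are proved in Appendix~\ref{app:A}.

\section{Non-interactive Privacy Mechanisms}\label{sec:NI}

\subsection{Upper bound in the non-interactive scenario}

Let $\alpha\le1$. We may assume $n\ge2$, since our upper bounds are trivial for $n=1$. Take a measurable map $v:\Xc\to\R^k$ with $\|v(x)\|_1\le1$ for all $x$, and release
\begin{equation}\label{eq:mech}
Z_i=v(X_i)-\int vf_0+\frac2\alpha W_i,
\end{equation}
where the coordinates of the $W_i$ are independent standard Laplace variables. Let $U$ and $U'$ be the averages of the $Z_i$ over two disjoint groups of $\lfloor n/2\rfloor$ individuals. We reject $H_0$ when
\begin{equation}\label{eq:test}
\langle U,U'\rangle\ge t:=\frac{540\sqrt k}{\gamma n\alpha^2}.
\end{equation}

\begin{proposition}\label{prop:test}
The mechanism \eqref{eq:mech} belongs to $\Qc_\alpha^{\mathrm{NI}}$. The test \eqref{eq:test} rejects with probability at most $\gamma/4$ under $f_0$. It rejects with probability at least $1-\gamma/4$ under any $f$ for which $\mu=\int v(f-f_0)$ satisfies $\|\mu\|\ge33k^{1/4}/\sqrt{\gamma n\alpha^2}$.
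\end{proposition}

Letting $v(x)$ indicate the cell that contains $x$ gives the first bound. The proofs are in Appendix~\ref{app:B}.

\begin{theorem}\label{thm:NIup}
Let $\alpha\in(0,1]$. For every $N\ge1$,
$$
\ENI\le4\rho_N+\frac{33N^{3/4}}{\sqrt{\gamma n\alpha^2}} .
$$
Hence, for every compact $B$,
$$
\ENI\le C(L,\gamma)\Big\{|B|^{\frac{3\beta+3}{4\beta+3}}(n\alpha^2)^{-\frac{2\beta}{4\beta+3}}+\int_{\overline B}f_0+\frac1{\sqrt{n\alpha^2}}\Big\}.
$$
\end{theorem}

\subsection{Lower bound in the non-interactive scenario}

\begin{theorem}\label{thm:NIlow}
Let $\alpha>0$. For every $N\ge1$,
$$
\ENI\ge c(\gamma,L_0/L)\min\Big\{\rho_N,\frac{N^{3/4}}{\sqrt{nz_\alpha^2}}\Big\}.
$$
Hence, for every compact $B$, with the proviso of Remark~\ref{rem:corner},
$$
\ENI\ge c(\gamma,L,L_0)\min\Big\{|B|C_0(B),\ |B|^{\frac{3\beta+3}{4\beta+3}}(nz_\alpha^2)^{-\frac{2\beta}{4\beta+3}}\Big\}.
$$
\end{theorem}

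The bound of \cite{DBB} is the last one divided by the logarithm of a multiple of their number of cells. If $|B|^{\beta/(4\beta+3)}C_0(B)\gtrsim(nz_\alpha^2)^{-2\beta/(4\beta+3)}$, the minimum is of the order of its second term, which gives their second assertion.

\medskip\noindent\textbf{Discussion of the optimality of the bounds.}
In terms of $\rho_N$, the two theorems match with no condition on $f_0$ (see Appendix~\ref{app:B}).

\begin{proposition}\label{prop:sharp}
For $\alpha\in(0,1]$, with constants depending only on $\gamma$ and $L_0/L$,
$$
\ENI\asymp\sup_{N\ge1}\min\Big\{\rho_N,\frac{N^{3/4}}{\sqrt{n\alpha^2}}\Big\}.
$$
\end{proposition}

The proof of Theorem~\ref{thm:NIlow} uses two lemmas. The first is the usual consequence of privacy for likelihood ratios, and is proved in Appendix~\ref{app:B}. With $f_\theta$ as in Lemma~\ref{lem:cells}(ii), write $P_\theta=P_{f_\theta}$, and let $\E_0$ denote expectation under $P_0=P_{f_0}$.

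\begin{lemma}\label{lem:lr}
For $Q\in\Qc_\alpha$ there are centred (under $P_0$) random vectors $s_i=s_i(Z_1,\dots,Z_i)\in\R^N$, with entries bounded by $z_\alpha\eps$ in absolute value, such that for all $\theta\in\{-1,0,1\}^N$
$$
\frac{dP_\theta}{dP_0}=\prod_{i=1}^n\big(1+\langle\theta,s_i\rangle\big),
$$
each factor being at least $1/2$. If $Q$ is non-interactive, $s_i$ depends on $Z_i$ only.
\end{lemma}

The second lemma supplies the prior.

\begin{lemma}\label{lem:walk}
Let $A$ be an $N\times N$ matrix whose columns $a_1,\dots,a_N$ have norm at most $\eta$. There are a random $\theta\in\{-1,0,1\}^N$ and two standard Gaussian vectors $G_0,G_N$, not independent in general, such that
$$
A\theta=G_N-G_0\qquad\text{and}\qquad\Pb(\theta_j=0)\le\eta/2\quad\text{for all }j .
$$
\end{lemma}

\begin{proof}
Let $\varphi$ be the standard Gaussian density on $\R^N$, and draw $G_0\sim\varphi$. For $j=1,\dots,N$, draw a fair sign $\xi_j$. Set $\theta_j=\xi_j$ with probability $\min\{1,\varphi(G_{j-1}+\xi_ja_j)/\varphi(G_{j-1})\}$, and $\theta_j=0$ otherwise. Put $G_j=G_{j-1}+\theta_ja_j$, so that $A\theta=G_N-G_0$.

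Suppose that $G_{j-1}\sim\varphi$. The mass moved from $x$ to $x\pm a_j$ has density $\frac12\min\{\varphi(x),\varphi(x\pm a_j)\}$, and so has the mass moved back. Hence $G_j\sim\varphi$. Moreover,
$$
\Pb(\theta_j=0)=1-\int\min\{\varphi(x),\varphi(x+a_j)\}\,dx=\Pb\big(|\mathcal N(0,1)|\le\|a_j\|/2\big)\le\eta/2 .
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:NIlow}]
Set
$$
\eta=\frac{1-\gamma}3,\qquad\lambda=\frac\eta{4\sqrt N},\qquad\eps=\min\Big\{\frac{c_0\rho_N}N,\frac{\eta\sqrt\lambda}{z_\alpha\sqrt n}\Big\}.
$$
Fix $Q\in\Qc_\alpha^{\mathrm{NI}}$. The matrix $M=\sum_i\E_0[s_is_i^\top]$ is positive semidefinite, with diagonal entries at most $nz_\alpha^2\eps^2\le\lambda\eta^2$. So $M=\lambda A^\top A$ for a square matrix $A$ whose columns have norm at most $\eta$. Draw $(\theta,G_0,G_N)$ from Lemma~\ref{lem:walk}, let $(\theta',G_0',G_N')$ be an independent copy, and put $\bar P=\E P_\theta$.

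The $s_i$ are independent and centred under $P_0$. Using $1+x\le e^x$ on each nonnegative factor, we get
$$
1+\chi^2(\bar P,P_0)=\E\prod_{i=1}^n\big(1+\theta^\top\E_0[s_is_i^\top]\theta'\big)\le\E e^{\theta^\top M\theta'}=\E e^{\lambda\langle G_N-G_0,\,G_N'-G_0'\rangle}.
$$
The last inner product is a sum of four terms, each distributed as $\langle G_0,G_0'\rangle$. By convexity of the exponential,
$$
1+\chi^2(\bar P,P_0)\le\E e^{4\lambda\langle G_0,G_0'\rangle}=(1-16\lambda^2)^{-N/2}\le(1-\eta^2)^{-1/2}\le1+\eta^2 .
$$
Thus $\mathrm{TV}(\bar P,P_0)\le\eta$.

By Markov's inequality, with probability at least $1-\eta$ at most half of the $\theta_j$ vanish, and then $f_\theta\in H_1(N\eps/2)$. Every test therefore satisfies
$$
P_0(\phi=1)+\sup_{f\in H_1(N\eps/2)}P_f(\phi=0)\ge P_0(\phi=1)+\bar P(\phi=0)-\eta\ge1-2\eta>\gamma .
$$
Since $\eps$ does not depend on $Q$,
$$
\ENI\ge\frac{N\eps}2=\min\Big\{\frac{c_0\rho_N}2,\frac{\eta^{3/2}N^{3/4}}{4z_\alpha\sqrt n}\Big\}.
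$$
\end{proof}

\section{Interactive Privacy Mechanisms}\label{sec:I}

\subsection{Upper bound in the interactive scenario}

The factor $k^{1/4}$ in Proposition~\ref{prop:test} costs $N^{1/4}$ when $k=N$. With interaction, a bounded $k$ is enough. Let $k=\lceil6\log(2/\gamma)\rceil$. The first individual draws independent uniform vectors $\xi_1,\dots,\xi_N\in\{-1,1\}^k$, independently of the data, and includes them in their release. Every individual, the first included, then applies \eqref{eq:mech} with
\begin{equation}\label{eq:signs}
v(x)=\xi_j/k\quad\text{for }x\in I_j .
\end{equation}
The test is again \eqref{eq:test}. Its analysis, in Appendix~\ref{app:C}, gives the following.

\begin{theorem}\label{thm:Iup}
Let $\alpha\in(0,1]$. For every $N\ge1$,
$$
\EI\le4\rho_N+\frac{66k^{5/4}N^{1/2}}{\sqrt{\gamma n\alpha^2}} .
$$
Hence, for every compact $B$,
$$
\EI\le C(L,\gamma)\Big\{|B|^{\frac{\beta+1}{2\beta+1}}(n\alpha^2)^{-\frac\beta{2\beta+1}}+\int_{\overline B}f_0+\frac1{\sqrt{n\alpha^2}}\Big\}.
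$$
\end{theorem}

\subsection{Lower bound in the interactive scenario}

\begin{theorem}\label{thm:Ilow}
Let $\alpha>0$. For every $N\ge1$,
$$
\EI\ge\min\Big\{c_0\rho_N,\frac{(1-\gamma)N^{1/2}}{\sqrt{nz_\alpha^2}}\Big\}.
$$
Hence, for every compact $B$, with the proviso of Remark~\ref{rem:corner},
$$
\EI\ge c(\gamma,L,L_0)\min\Big\{|B|C_0(B),\ |B|^{\frac{\beta+1}{2\beta+1}}(nz_\alpha^2)^{-\frac\beta{2\beta+1}}\Big\}.
$$
\end{theorem}

The proof is in Appendix~\ref{app:C}. If $|B|^{\beta/(2\beta+1)}C_0(B)\gtrsim(nz_\alpha^2)^{-\beta/(2\beta+1)}$, the last minimum is of the order of its second term. Proposition~\ref{prop:sharp} holds for $\EI$ with $N^{1/2}$ in place of $N^{3/4}$, by the same proof.

\section{Examples}\label{sec:ex}

Let $\alpha\le1$ and $m=n\alpha^2\to\infty$. The rates depend on $f_0$ only through the behaviour of $T(t)=\int\min\{f_0,t\}$ as $t\to0$. Table~\ref{tab} covers all the null densities studied in \cite{DBB}; the computations are in Appendix~\ref{app:D}. Every entry is exact up to constants. In \cite{DBB}, logarithmic gaps remained throughout the non-interactive column, and in both columns of the last row.

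\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|l|c|c|c|}
\hline
$f_0$ & $T(t)$ & Non-interactive & Interactive\\
\hline
Uniform, Beta, spiky & $t$ & $m^{-\frac{2\beta}{4\beta+3}}$ & $m^{-\frac\beta{2\beta+1}}$\\
\hline
Normal & $t\log^{1/2}(1/t)$ & $(\log m)^{\frac{3\beta+3}{8\beta+6}}m^{-\frac{2\beta}{4\beta+3}}$ & $(\log m)^{\frac{\beta+1}{4\beta+2}}m^{-\frac\beta{2\beta+1}}$\\
\hline
Exponential & $t\log(1/t)$ & $(\log m)^{\frac{3\beta+3}{4\beta+3}}m^{-\frac{2\beta}{4\beta+3}}$ & $(\log m)^{\frac{\beta+1}{2\beta+1}}m^{-\frac\beta{2\beta+1}}$\\
\hline
Pareto$(p)$; Cauchy ($p=1$) & $t^{p/(p+1)}$ & $m^{-\frac{2p\beta}{p(4\beta+3)+3\beta+3}}$ & $m^{-\frac{p\beta}{p(2\beta+1)+\beta+1}}$\\
\hline
$\frac{\tau(\log2)^\tau}{(x+2)\log^{\tau+1}(x+2)}$, $x\ge0$ & $\log^{-\tau}(1/t)$ & $(\log m)^{-\tau}$ & $(\log m)^{-\tau}$\\
\hline
\end{tabular}
\caption{Order of the minimax radius when $f_0\in H(\beta,L_0)$. Here $p>0$ is the tail index and $\tau>0$.}
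\label{tab}
\end{table}

\appendix

\section{Proofs of Section~\ref{sec:problem}}\label{app:A}

\subsection{Proof of Lemma~\ref{lem:cells}}

Write $h=h_N$, $g=\min\{f_0,Lh^\beta\}$ and
$$
F(x)=\frac1{Lh^{\beta+1}}\int_{\Xc\cap(-\infty,x]}g .
$$
The function $F$ is nondecreasing and $1/h$-Lipschitz, and by \eqref{eq:rho} it runs from $0$ to $N$. Let $I_j=\{j-1\le F<j\}$, adding $\{F=N\}$ to $I_N$. Then $\int_{I_j}g=Lh^{\beta+1}=\rho_N/N$.

(i) Each cell satisfies
\begin{equation}\label{eq:dich}
f_0\le2g\ \text{ on }I_j\qquad\text{or}\qquad|I_j|\le h .
\end{equation}
Indeed, if $f_0(x)>2g(x)$ at some $x\in I_j$, then $f_0(x)>2Lh^\beta$. So $g=Lh^\beta$ within some distance $h'>h$ of $x$, and $|I_j|>h$ would force $\int_{I_j}g>Lh^{\beta+1}$.

In the first case of \eqref{eq:dich}, $|f-f_0|\le f+f_0\le(f-f_0)+4g$ on $I_j$. In the second, $f-f_0$ is within $2Lh^\beta$ of its average over $I_j$. Either way, $\int_{I_j}|f-f_0|\le|d_j|+4\rho_N/N$. Sum over $j$ and apply the Cauchy--Schwarz inequality.

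(ii) For $0<\delta\le(1-L_0/L)/8$, let $\psi_j=\delta g\sin(2\pi F)\mathbf 1_{I_j}$. The substitution $u=F(x)$ gives $\int\psi_j=0$ and $\|\psi_j\|_1=2\delta\rho_N/(\pi N)$, which equals $\eps$ for a suitable $\delta$.

We have $f_\theta-f_0=\delta g\,w(F)$, where $w(u)=\theta_j\sin(2\pi u)$ on $[j-1,j]$. The function $w$ is $2\pi$-Lipschitz and bounded by $1$. In particular $f_\theta\ge f_0/2$. Since $g$ is $\beta$-H\"older with constant $L_0$ and is bounded by $Lh^\beta$,
$$
|g(x)w(F(x))-g(y)w(F(y))|\le L_0|x-y|^\beta+2\pi Lh^\beta\min\Big\{1,\frac{|x-y|}h\Big\}\le8L|x-y|^\beta .
$$
So $f_\theta$ has H\"older constant at most $L_0+8\delta L\le L$. \qed

\subsection{Proof of Lemma~\ref{lem:B}}

Let $x=(|B|^{\beta+1}\sqrt m)^{1/(\beta+\kappa)}$, so that $r=|B|^{\beta+1}x^{-\beta}=x^\kappa/\sqrt m$. Take $N=\lceil x\rceil$ and $h=h_N$. Then $r\le N^\kappa/\sqrt m\le r+1/\sqrt m$, and \eqref{eq:rho} gives
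$$
|B|\min\{C_0(B),Lh^\beta\}\ \le\ \rho_N=NLh^{\beta+1}\ \le\ L|B|h^\beta+\int_{\overline B}f_0 .
$$
By the right inequality, either $\rho_N\le2\int_{\overline B}f_0$, or $h\le2|B|/N$ and so $\rho_N\le4Lr$. This proves the first claim.

By the left inequality, either $\rho_N\ge|B|C_0(B)$, or $h\ge|B|/N$ and so $\rho_N\ge L|B|^{\beta+1}N^{-\beta}$. If $x\ge1$, the last quantity is at least $Lr/2$, and the second claim follows. If $x<1$, then $N=1$, and \eqref{eq:dich} gives $\rho_1\ge\min\{1/2,L|\Xc|^{\beta+1}\}$. This suffices because $|B|C_0(B)\le1$. \qed

\begin{remark}\label{rem:domain}
The proofs in \cite{DBB} assume that $B$ is a union of $N\asymp x$ non-overlapping intervals $B_j$ of length $2h$. Under that assumption, our bounds in terms of $B$ hold for any Borel set $\Xc$. The proof of Lemma~\ref{lem:cells}(ii) and the inequality $\rho_N\ge\min\{|B|C_0(B),L|B|^{\beta+1}N^{-\beta}\}$ do not use that $\Xc$ is an interval. For the upper bounds, take the $B_j$ as cells, put $v=0$ on $\overline B$, and replace Lemma~\ref{lem:cells}(i) by
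$$
\|f-f_0\|_1=2\int(f_0-f)_+\le2\sqrt N\|d\|+8L|B|h^\beta+2\int_{\overline B}f_0 .
$$
\end{remark}

\section{Proofs of Section~\ref{sec:NI}}\label{app:B}

\subsection{Proof of Proposition~\ref{prop:test} and Theorem~\ref{thm:NIup}}

The conditional densities of $Z_i$ given $X_i=x$ and given $X_i=x'$ have ratio at most $\exp(\alpha\|v(x)-v(x')\|_1/2)\le e^\alpha$. This proves privacy.

Each $Z_i$ has mean $\mu$ and covariance matrix at most $(1+8/\alpha^2)\mathrm{Id}\le(9/\alpha^2)\mathrm{Id}$. Thus $U=\mu+V$ and $U'=\mu+V'$, where $V$ and $V'$ are independent and centred, with covariance at most $\sigma^2\mathrm{Id}$ for $\sigma^2=27/(n\alpha^2)$. In
$$
\langle U,U'\rangle-\|\mu\|^2=\langle\mu,V\rangle+\langle\mu,V'\rangle+\langle V,V'\rangle,
$$
the three terms on the right are centred and uncorrelated. So $\langle U,U'\rangle$ has mean $\|\mu\|^2$ and variance at most $2\sigma^2\|\mu\|^2+k\sigma^4$.

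Note that $t=20\sqrt k\sigma^2/\gamma$. If $\mu=0$, Chebyshev's inequality bounds the rejection probability by $k\sigma^4/t^2\le\gamma/4$. If $\|\mu\|\ge33k^{1/4}/\sqrt{\gamma n\alpha^2}$, then $\|\mu\|^2\ge2t$, and the acceptance probability is at most
$$
\frac{4(2\sigma^2\|\mu\|^2+k\sigma^4)}{\|\mu\|^4}\le\frac{4\sigma^2}t+\frac{k\sigma^4}{t^2}\le\frac\gamma5+\frac{\gamma^2}{400}\le\frac\gamma4 .
$$
This proves the proposition.

For the theorem, take $k=N$ and let $v$ equal the $j$th standard basis vector on $I_j$. Then $\mu=d$. By Lemma~\ref{lem:cells}(i), $\|f-f_0\|_1\ge4\rho_N+33N^{3/4}/\sqrt{\gamma n\alpha^2}$ implies $\|d\|\ge33N^{1/4}/\sqrt{\gamma n\alpha^2}$, so the proposition applies. \qed

\subsection{Proof of Proposition~\ref{prop:sharp}}

Let $R$ be the supremum and $m=n\alpha^2$. Theorem~\ref{thm:NIlow} gives the lower bound. Let $N$ be the least integer with $\rho_N\le N^{3/4}/\sqrt m$, which exists because $\rho_N\le1$. Then $\rho_N\le R$. If $N\ge2$, minimality gives $N^{3/4}/\sqrt m\le2(N-1)^{3/4}/\sqrt m\le2R$, and Theorem~\ref{thm:NIup} concludes. If $N=1$, then $d=0$ in Lemma~\ref{lem:cells}(i). So $H_1(\rho)$ is empty for $\rho>4\rho_1$, and the radius is at most $4R$. \qed

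\subsection{Proof of Lemma~\ref{lem:lr}}

For integrable $u$, write $Q_iu(D\mid y)=\int Q_i(D\mid x,y)u(x)\,dx$. Fix $D$ and $y$, and let $q=\inf_xQ_i(D\mid x,y)$. By \eqref{eq:ldp},
$$
0\le Q_i(D\mid x,y)-q\le(e^\alpha-1)q\le z_\alpha Q_if_0(D\mid y).
$$
Integrating against $\psi_j$, which has integral zero, gives $|Q_i\psi_j(D\mid y)|\le z_\alpha\eps\,Q_if_0(D\mid y)$.

Let $P_\theta^i$ be the law of $(Z_1,\dots,Z_i)$ under $f_\theta$. By the last inequality, the signed measure $P_0^{i-1}\otimes Q_i\psi_j$ has a density $s_{ij}$ with respect to $P_0^i=P_0^{i-1}\otimes Q_if_0$, with $|s_{ij}|\le z_\alpha\eps$. This measure has total mass $\int\psi_j=0$, so $s_{ij}$ is centred.

By linearity, $P_0^{i-1}\otimes Q_if_\theta$ has density $1+\langle\theta,s_i\rangle$, which is at least $1/2$ almost surely because $f_\theta\ge f_0/2$. Since $P_\theta^i=P_\theta^{i-1}\otimes Q_if_\theta$, the product formula follows by induction on $i$. If $Q$ is non-interactive, we may take $s_{ij}=\frac{dQ_i\psi_j}{dQ_if_0}(Z_i)$. \qed

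\section{Proofs of Section~\ref{sec:I}}\label{app:C}

\subsection{Proof of Theorem~\ref{thm:Iup}}

For each value of the signs, \eqref{eq:signs} has $\|v(x)\|_1=1$, so \eqref{eq:mech} is private. The law of the signs does not depend on $X_1$, so the whole mechanism belongs to $\Qc_\alpha$.

Given the signs, Proposition~\ref{prop:test} applies with $\mu=k^{-1}\sum_jd_j\xi_j$. The coordinates of $k\mu$ are independent copies of a Rademacher sum $Y$ with $\E Y^2=\|d\|^2$ and $\E Y^4\le3\|d\|^4$. The Paley--Zygmund inequality gives $\Pb(|Y|\ge\|d\|/2)\ge3/16$. Hence $\|\mu\|\ge\|d\|/(2k)$, except with probability at most $(13/16)^k\le\gamma/2$.

If $\|f-f_0\|_1\ge4\rho_N+66k^{5/4}\sqrt{N/(\gamma n\alpha^2)}$, Lemma~\ref{lem:cells}(i) gives $\|d\|/(2k)\ge33k^{1/4}/\sqrt{\gamma n\alpha^2}$. The two error probabilities then sum to at most $\gamma/4+\gamma/4+\gamma/2=\gamma$. \qed

\subsection{Proof of Theorem~\ref{thm:Ilow}}

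Let $\eps=\min\{c_0\rho_N/N,(1-\gamma)/(z_\alpha\sqrt{nN})\}$, fix $Q\in\Qc_\alpha$, and let $\theta$ be uniform on $\{-1,1\}^N$. For $x\ge-1/2$ we have $-\log(1+x)\le x^2-x$. By Lemma~\ref{lem:lr},
$$
\E_\theta\mathrm{KL}(P_0,P_\theta)=-\sum_{i=1}^n\E_0\E_\theta\log\big(1+\langle\theta,s_i\rangle\big)\le\sum_{i=1}^n\E_0\|s_i\|^2\le nNz_\alpha^2\eps^2\le(1-\gamma)^2 .
$$
By Pinsker's inequality, some $\theta$ has $\mathrm{TV}(P_0,P_\theta)\le(1-\gamma)/\sqrt2$. Since $f_\theta\in H_1(N\eps)$, the risk of every test at separation $N\eps$ is at least $1-(1-\gamma)/\sqrt2>\gamma$. Thus $\EI\ge N\eps$. \qed

\section{Proofs of Section~\ref{sec:ex}}\label{app:D}

Write $T(t)=t\,|\{f_0\ge t\}|+\int_{\{f_0<t\}}f_0$. For bounded support, $T(t)/t\to|\{f_0>0\}|$. For the normal and exponential laws, the level set has length of order $\log^{1/2}(1/t)$ and $\log(1/t)$ respectively, and the integral is $O(t)$. For Pareto and Cauchy tails, both terms are of order $t^{p/(p+1)}$. In the last row, they are of order $\log^{-\tau-1}(1/t)$ and $\log^{-\tau}(1/t)$.

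In all cases $T(t)\asymp t^a\log^b(1/t)$ with $0\le a\le1$. Put $t=Lh_N^\beta$. Then \eqref{eq:rho} reads $\rho_N=T(t)\asymp Nt^{1+1/\beta}$, which gives
$$
\rho_N\asymp N^{-\nu}(\log N)^{b(1+\nu)},\qquad\nu=\frac{a\beta}{\beta+1-a\beta}.
$$
Choose $N\asymp\big(\sqrt m\,(\log m)^{b(1+\nu)}\big)^{1/(\nu+\kappa)}$, so that $\rho_N\asymp N^\kappa/\sqrt m$. The upper and lower bounds are then both of order
$$
m^{-\frac\nu{2(\nu+\kappa)}}(\log m)^{\frac{b\kappa(1+\nu)}{\nu+\kappa}},
$$
with $\kappa=3/4$ in the non-interactive case and $\kappa=1/2$ in the interactive case. \qed

\end{document}
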